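\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\spp}{{\mathsf P}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
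\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Unlikely ramification of algebraic points via Riemann--Hurwitz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viray and Vogt deduced from the Manin--Mumford conjecture that, for many curves of rank \(0\) and many degrees, only finitely many places ramify totally in the residue field of a point of that degree. We give a short proof of their theorem that does not invoke Manin--Mumford. It rests on one observation: Weil's theorem on Frobenius would force the degrees of certain maps between two fixed curves to grow, and the Riemann--Hurwitz formula bounds these degrees. A variant recovers their unconditional theorem on other splitting profiles, with two hypotheses removed.
\end{abstract}
\maketitle

\section{Introduction}

Every finite extension of a number field \(k\) is the residue field of a closed point of the projective line. On a curve of higher genus one expects the residue fields \(\kk(x)\) to be special, and Viray and Vogt recently showed that this can be seen in their ramification. The purpose of this paper is to give a simpler proof of their main result.

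\begin{theorem}[{\cite[Theorem 1.1]{VV}}]\label{thm:Main}
Let \(C\) be a nice curve of index \(\delta\) over a number field \(k\), and suppose that \(J_C(k)\) has rank \(0\). Suppose also that for no \(x\in C(\kbar)\) is the divisor \(\delta x\) linearly equivalent to a \(k\)-rational divisor. Then there is a positive integer \(m\) with the following property. For each positive integer \(d\) coprime to \(m\), only finitely many places of \(k\) are totally ramified in the residue field of some closed point of \(C\) of degree \(d\delta\).
\end{theorem}

The finiteness of cyclic points follows, much as in~\cite{VV}.

\begin{cor}[{\cite[Corollary 1.2]{VV}}]\label{cor:Cyclic}
Let \(C/k\) be a nice curve with \(C(k)=\emptyset\) and with \(J_C(k)\) of rank \(0\). If \(\ell\) is a large enough prime, then \(C\) has only finitely many closed points \(x\) with \(\kk(x)/k\) cyclic of degree \(\ell\).
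\end{cor}
\begin{proof}
If \(\delta>1\), then no point has prime degree \(\ell>\delta\). If \(\delta=1\), then Theorem~\ref{thm:Main} applies (see Remarks~\ref{rmks:Profiles}\ref{rmk:Effective}). A finite place that ramifies in a cyclic extension of prime degree ramifies totally. So for \(\ell\nmid m\), the fields in question are unramified outside one finite set of places, and Hermite's theorem shows that they are finite in number. Since \(g(C)\geq 2\) (see Section~\ref{sec:ProofMain}), the curve has finitely many points over each of them~\cite{Faltings}.
\end{proof}

\begin{remarks}\hfill
\begin{enumerate}[label=(\roman*)]
\item The proof in~\cite{VV} appeals to Raynaud's description of all torsion points on a subvariety of an abelian variety. However, we are free to make \(m\) divisible by one auxiliary prime \(p\). For Theorem~\ref{thm:Main} it is then enough to know that a \emph{curve} of genus at least \(2\) contains finitely many torsion points of order \emph{prime to \(p\)}. We prove this directly (Proposition~\ref{prop:Curve}).
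\item Apart from the basic theory of curves and their Picard schemes, the proof of Theorem~\ref{thm:Main} uses only the finiteness of \(J_C(k)\) and the two textbook facts stated in Section~\ref{sec:Frobenius}.
\end{enumerate}
\end{remarks}

The method is not limited to total ramification. To state the general result, we recall some terminology from~\cite{VV}.

\begin{definition}\label{defn:Profiles}\hfill
\begin{enumerate}[label=(\roman*)]
\item A \defi{splitting profile} is a nonempty finite multiset \(\spp=\{(e_i,f_i)\}_i\) of pairs of positive integers. Its \defi{degree} is \(\sum_i e_if_i\), and \(d\spp\) denotes \(\{(de_i,f_i)\}_i\).
\item For a finite extension \(L/k\) and a finite place \(v\) of \(k\), the profile \(\spp_v(L/k)\) lists the ramification index and residue degree of each place of \(L\) above \(v\).
\item Let \(\spp\) have degree \(n\) and let \(V\subset\Pic^n_C\). Then \(\spp\) is \defi{unlikely in \(V\)} if there are only finitely many \(v\) such that \(\spp_v(\kk(x)/k)=\spp\) for some closed point \(x\) with \([x]\in V\). When \(V=\Pic^n_C\), we say that \(\spp\) is \defi{unlikely on \(C\)}.
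\item We write \(W_{\spp}\subset \Pic^n_C\) for the image of the morphism
\begin{equation}\label{eq:alpha}
\prod_i C^{f_i}\to \Pic^n_C,\qquad (x_{ij})\mapsto \sum_i e_i\sum_{j=1}^{f_i}[x_{ij}].
\end{equation}
This image is closed, and \(W_{d\spp}=dW_{\spp}\).
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:Profiles}
Let \(C/k\) be a nice curve with \(J_C(k)\) of rank \(0\), and let \(\spp\) be a splitting profile such that \(W_{\spp}\) contains no class of a \(k\)-rational divisor. Then there is a positive integer \(m\) such that \(d\spp\) is unlikely on \(C\) whenever \(d\) is coprime to \(m\).
\end{theorem}

\begin{remarks}\label{rmks:Profiles}\hfill
\begin{enumerate}[label=(\roman*)]
\item\label{rmk:Effective} Since \(h^0\) is unchanged by base extension, a \(k\)-rational divisor that is equivalent to an effective divisor over \(\kbar\) is equivalent to one over \(k\). Hence the hypothesis on \(W_{\spp}\) holds if \(C\) has no closed point of degree at most \(\deg(\spp)\). For \(\spp=\{(\delta,1)\}\) it is exactly the hypothesis of Theorem~\ref{thm:Main}.
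\item In particular, Theorem~\ref{thm:Profiles} contains~\cite[Theorem 1.6]{VV}. It does not need the assumptions made there that \(\delta\mid e_if_i\) for all \(i\) and that \(\deg(\spp)/\delta\) is coprime to \(\#J_C(k)\).
\item We do not revisit the results of~\cite{VV} that assume the Zilber--Pink conjecture, nor those on likely profiles.
\end{enumerate}
\end{remarks}

\subsection{Related work}

\subsubsection{Ramification and torsion}
The idea of converting ramification into a question about torsion points is due to Viray and Vogt. Lemma~\ref{lem:Reduction} is a version of~\cite[Lemmas 3.1 and 3.2]{VV}, and Section~\ref{sec:ProofProfiles} follows their line of deduction. The simplification lies in the treatment of the torsion points.

\subsubsection{Proofs of the Manin--Mumford conjecture}
The statements of Propositions~\ref{prop:Curve} and~\ref{prop:General} are known consequences of Raynaud's theorem~\cite{RaynaudCurves, RaynaudGeneral}. That theorem has several short proofs, but some rest on deep information about Galois orbits: the proof in~\cite{BR} uses Serre's theorem on homotheties, and the proof in~\cite{PZ} uses Masser's lower bound together with point counting.

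The most economical proof known to us, and the closest to this paper, is that of Pink and Roessler~\cite{PR}, which builds on Hrushovski's~\cite{Hrushovski} and was streamlined in~\cite{Roessler}. It has three steps.
\begin{enumerate}[label=(\alph*)]
\item\label{step:a} The characteristic polynomial of Frobenius is used to construct a subvariety of a power of the abelian variety that is stable under an expanding isogeny.
\item\label{step:b} Such subvarieties are classified, by passing to the quotient by the stabilizer of a component and computing the action of the isogeny on its cycle class.
\item\label{step:c} Torsion of order divisible by \(p\) is handled using formal groups and a lemma of Boxall.
\end{enumerate}
We borrow step~\ref{step:a}, which is Lemma~\ref{lem:Frobenius} below, and we have no need of step~\ref{step:c}. For Theorem~\ref{thm:Main} we replace step~\ref{step:b} by the Riemann--Hurwitz bound on the degree of a map of curves, familiar from proofs of the theorem of de Franchis. We have not found this shortcut in the literature. Ito~\cite{Ito} gave a short proof of the prime-to-\(p\) statement at a prime of supersingular reduction; it simplifies step~\ref{step:a} and keeps step~\ref{step:b}.

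\subsubsection{Linearity of invariant subvarieties}
For Theorem~\ref{thm:Profiles} we replace step~\ref{step:b} by a rescaling at a smooth periodic point. The underlying principle, that eigenvalues of a common absolute value different from \(1\) force an invariant germ to be a cone, is used \(\ell\)-adically by Esnault and Kerz~\cite{EK}. See also~\cite{Lawton} for real analytic subsets of tori.

\subsection{Outline}
Section~\ref{sec:Torsion} concerns torsion points, and Section~\ref{sec:Ramification} applies the results to ramification. The complete proof of Theorem~\ref{thm:Main} consists of Lemma~\ref{lem:Frobenius}, Proposition~\ref{prop:Curve}, Lemma~\ref{lem:Reduction} and Section~\ref{sec:ProofMain}. Sections~\ref{sec:General} and~\ref{sec:ProofProfiles} are needed only for other splitting profiles.

\subsection{Notation}
Number fields and their algebraic closures are viewed inside \(\C\). A curve is \defi{nice} if it is smooth, projective and geometrically integral. For a nice curve \(C/k\), we denote the genus by \(g(C)\), the degree \(n\) component of the Picard scheme by \(\Pic^n_C\), and the Jacobian by \(J_C\). The \defi{index} \(\delta\) is the least positive degree of a \(k\)-rational divisor; it divides the degree of every such divisor.

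The group \(\Pic(C)\) of classes of \(k\)-rational divisors is a subgroup of \(\Pic(C_{\kbar})\), and \(\Pic^n(C)\subset\Pic^n_C(k)\) is its degree \(n\) part. If \(J_C(k)\) has rank \(0\), then it is finite by the Mordell--Weil theorem, so every \(\Pic^n(C)\) is finite. Subvarieties are closed and reduced, but may be reducible.

\section{Torsion points of order prime to \texorpdfstring{\(p\)}{p}}\label{sec:Torsion}

Throughout this section, \(A\) is a nonzero abelian variety over a number field \(K\), and \(Z\subset A\) is a subvariety defined over \(K\). We fix a place of \(K\) at which \(A\) has good reduction, with residue field \(\F_q\) of characteristic \(p\), and we set
\[
\Sigma := \{z\in Z(\Kbar) : z \text{ has finite order prime to } p\}.
\]

\subsection{The Frobenius recurrence}\label{sec:Frobenius}
Extend the chosen place to \(\Kbar\). We use two standard facts.
\begin{enumerate}[label=(F\arabic*)]
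\item\label{F1} The reduction homomorphism \(A(\Kbar)\to A_{\F_q}(\overline{\F}_q)\) is injective on torsion points of order prime to \(p\)~\cite[\S1]{ST}.
\item\label{F2} (Weil) The Frobenius endomorphism of \(A_{\F_q}\) is annihilated by a polynomial
\[
F(t)=t^r+a_{r-1}t^{r-1}+\dots+a_0\in\Z[t]
\]
whose complex roots all have absolute value \(\sqrt q\)~\cite[\S\S19, 21]{Mumford}.
\end{enumerate}
Let \(M\) be the companion matrix of \(F\), acting on \(A^r\) by
\[
M(z_0,\dots,z_{r-1})=(z_1,\dots,z_{r-1},\,-a_0z_0-\dots-a_{r-1}z_{r-1}).
\]
Its eigenvalues have absolute value \(\sqrt q\). Let \(\sigma\in\Gal(\Kbar/K)\) be a lift of Frobenius to the decomposition group, and put \(u(z):=(z,\sigma z,\dots,\sigma^{r-1}z)\). Let \(Y\subset A^r_{\C}\) be the Zariski closure of \(u(\Sigma)\).

\begin{lemma}[cf.~\cite{Hrushovski, PR}]\label{lem:Frobenius}
We have \(M(Y)\subset Y\subset Z_{\C}^r\), and every point of \(u(\Sigma)\) is periodic under \(M\).
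\end{lemma}
\begin{proof}
Let \(z\in\Sigma\). The point \(F(\sigma)z\) reduces to \(0\) by~\ref{F2}, so it is \(0\) by~\ref{F1}. This says that \(Mu(z)=u(\sigma z)\). Since \(Z\) is defined over \(K\), the automorphism \(\sigma\) permutes \(\Sigma\), and its orbits are finite. All the assertions follow.
\end{proof}

\subsection{The case when \texorpdfstring{\(Z\)}{Z} is a curve}\label{sec:Curve}

\begin{prop}\label{prop:Curve}
If \(Z\) is a nice curve of genus at least \(2\), then \(\Sigma\) is finite.
\end{prop}
\begin{proof}
We work over \(\C\). If \(\Sigma\) is infinite, then \(Y\) contains a curve. Normalizing it gives a nice curve \(\Gamma\) and a nonconstant morphism \(\gamma=(\gamma_1,\dots,\gamma_r)\colon\Gamma\to Y\subset Z^r\).

Give the holomorphic \(1\)-forms on a nice curve the norm \(\|\eta\|^2=\sqrt{-1}\int\eta\wedge\overline\eta\). Invariant \(1\)-forms span every cotangent space of \(A\), so there is an invariant form \(\omega\) with \(\|\omega|_Z\|=1\). Every morphism \(f\colon\Gamma\to Z\) then satisfies
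\begin{equation}\label{eq:RH}
\|f^*\omega\|^2=\deg f\leq g(\Gamma).
\end{equation}
Here constant maps have degree \(0\). For nonconstant maps the inequality comes from Riemann--Hurwitz, which gives \(g(\Gamma)-1\geq(g(Z)-1)\deg f\).

Let \(\eta:=(\gamma_1^*\omega,\dots,\gamma_r^*\omega)\in H^0(\Gamma,\Omega^1)^r\). The pullback \(f^*\omega\) of an invariant form is additive in \(f\colon\Gamma\to A\), so the coordinates of \(M^n\eta\) are the pullbacks of \(\omega\) along the coordinates of \(M^n\circ\gamma\). For \(n\geq0\), these are maps to \(Z\) by Lemma~\ref{lem:Frobenius}. Thus~\eqref{eq:RH} shows that the sequence \(M^n\eta\) is bounded. But the eigenvalues of \(M\) have absolute value greater than \(1\), so the matrices \(M^{-n}\) tend to \(0\). Hence
\[
\eta=\lim_{n\to\infty}M^{-n}(M^n\eta)=0.
\]
By~\eqref{eq:RH}, every \(\gamma_i\) has degree \(0\). So \(\gamma\) is constant, a contradiction.
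\end{proof}

\subsection{The general case}\label{sec:General}

\begin{prop}\label{prop:General}
If \(Z\) is any subvariety with \(0\notin Z\), then there is a positive integer \(m\) such that \(Z\cap A[d]=\emptyset\) for all \(d\) coprime to \(m\).
\end{prop}
\begin{proof}
Let \(X\) be an irreducible component of \(Y\). Since \(u(\Sigma)\) is dense in \(Y\), it contains a point \(y=y_X\in X\) at which \(Y\) is smooth. In particular, \(y\) lies on no other component. We claim that \(X-y\) is a subgroup of \(A^r_{\C}\).

Choose \(j\geq1\) with \(M^jy=y\), and let \(L\) be the automorphism of \(\Lie(A^r_{\C})\) induced by \(M^j\). Its eigenvalues all have absolute value \(\lambda:=q^{j/2}>1\). The set
\[
U:=\{t\in\Lie(A^r_{\C}) : y+\exp(t)\in Y\}
\]
is closed and satisfies \(LU\subset U\). Near \(0\) it is a complex submanifold, whose tangent space \(T\) at \(0\) has dimension \(\dim X\) and satisfies \(LT=T\). Fix a norm on \(\Lie(A^r_{\C})\). There is a constant \(c\) such that \(\dist(t,U)\leq c|t|^2\) for all \(t\in T\): for small \(t\) this is Taylor's theorem, and for the remaining \(t\) it holds because \(0\in U\). Therefore, for \(t\in T\) and \(n\geq1\),
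\[
\dist(t,U)\leq\dist(t,L^nU)\leq\|L^n\|\dist(L^{-n}t,U)\leq c\,\|L^n\|\,\|L^{-n}\|^2\,|t|^2.
\]
By the spectral radius formula, the \(n\)th root of \(\|L^n\|\,\|L^{-n}\|^2\) tends to \(\lambda^{-1}<1\). Letting \(n\to\infty\), we find that \(T\subset U\).

The Zariski closure \(G\) of the subgroup \(\exp(T)\) is a connected algebraic group of dimension at least \(\dim T=\dim X\). The irreducible variety \(y+G\) lies in \(Y\) and contains \(y\), so it lies in \(X\). Hence \(X=y+G\), as claimed.

Now put \(m:=p\prod_X\ord(y_X)\). Suppose that \(z\in Z(\Kbar)\) is killed by an integer \(d\) coprime to \(m\). Then \(z\in\Sigma\), so \(u(z)\) lies on some component \(X=y_X+G\). As an element of \(A^r(\C)/G(\C)\), this coset is killed by both \(d\) and \(\ord(y_X)\), so it is trivial. Thus \(0\in X\subset Z_{\C}^r\), contrary to hypothesis.
\end{proof}

\section{Relating ramification to torsion points}\label{sec:Ramification}

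In this section, \(C\) is a nice curve of index \(\delta\) over a number field \(k\).

\subsection{Reduction modulo \texorpdfstring{\(v\)}{v}}
If \(v\) is totally ramified in \(\kk(x)\), then all the geometric points above \(x\) have the same reduction at \(v\). The following lemma exploits this collision, and its analogue for other profiles.

\begin{lemma}\label{lem:Reduction}
Let \(\spp=\{(e_i,f_i)\}_i\) be a splitting profile of degree \(n\), and let \(V\subset\Pic^n_C\) be a closed subset disjoint from \(W_{\spp}\). Then \(\spp\) is unlikely in \(V\).
\end{lemma}
\begin{proof}
Choose a finite set of places \(S\) such that \(C\) has a smooth projective model \(\calC\) over the ring \(\OO_{k,S}\) of \(S\)-integers. Formula~\eqref{eq:alpha} defines a morphism
\[
\alpha\colon\prod_i\calC^{f_i}\to\Pic^n_{\calC/\OO_{k,S}}
\]
to the relative Picard scheme~\cite[\S9.3]{BLR}. Let \(\calV\) be the closure of \(V\) in the target. The scheme \(\alpha^{-1}(\calV)\) is proper over \(\OO_{k,S}\) and its generic fiber is empty, so it lies over a finite set of places.

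Let \(v\notin S\), and let \(x\) be a closed point with \([x]\in V\) and \(\spp_v(\kk(x)/k)=\spp\). It suffices to show that \(\alpha^{-1}(\calV)\) has a point over \(v\). Extend \(v\) to \(\kbar\). The \(n\) geometric points above \(x\) correspond to the \(k\)-embeddings \(\kk(x)\to\kbar\), and the reduction of each depends only on the induced homomorphism \(\OO_{\kk(x)}\to\overline{\F}_v\). The \(i\)th place above \(v\) accounts for \(f_i\) such homomorphisms, each induced by \(e_i\) embeddings. So the reduction of \([x]\) has the form \(\sum_ie_i\sum_{j=1}^{f_i}[x_{ij}]\) with \(x_{ij}\in\calC(\overline{\F}_v)\). This reduction lies in \(\calV\) because \(\calV\) is closed. Hence \((x_{ij})\) is the required point.
\end{proof}

\subsection{Proofs of the theorems}

\subsubsection{Total ramification}\label{sec:ProofMain}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Fix \(D\in\Pic^\delta(C)\) and let \(h:=\#\Pic^0(C)\). Since \(J_C(\kbar)\) is divisible, there are a finite extension \(K/k\) and a class \(E\in\Pic^1_C(K)\) with \(\delta E=D\). By hypothesis, \(E\) is not the class of a geometric point, so \(g(C)\geq2\) by Riemann--Roch. Thus \(x\mapsto[x]-E\) embeds \(C_K\) in \((J_C)_K\).

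Choose a place of \(K\) at which \(J_C\) has good reduction and whose residue characteristic \(p\) does not divide \(h\delta\). By Proposition~\ref{prop:Curve}, the set
\[
\Sigma=\{x\in C(\kbar) : [x]-E\text{ has finite order prime to }p\}
\]
is finite. For \(x\in\Sigma\), let \(n_x\) be the order of \(\delta[x]\) in \(\Pic(C_{\kbar})/\Pic(C)\). This order is finite because \(\delta[x]=\delta([x]-E)+D\), and it is greater than \(1\) by hypothesis. Put
\[
m:=p\prod_{x\in\Sigma}n_x.
\]

Let \(d\) be coprime to \(m\), and suppose that \(d\delta[x]\in\Pic(C)\) for some \(x\in C(\kbar)\). Then
\[
d\delta([x]-E)=d\delta[x]-dD\in\Pic^0(C),
\]
so \([x]-E\) is killed by \(hd\delta\), which is prime to \(p\). Hence \(x\in\Sigma\) and \(n_x\mid d\). This is impossible, as \(n_x>1\) divides \(m\).

We have shown that \(W_{\{(d\delta,1)\}}\) is disjoint from the finite set \(V:=\Pic^{d\delta}(C)\). This set contains the class of every closed point of degree \(d\delta\), so Lemma~\ref{lem:Reduction} completes the proof.
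\end{proof}

\subsubsection{Other splitting profiles}\label{sec:ProofProfiles}
We first prove a statement that makes no assumption on the rank. Taking \(\Delta\) to be a multiple of a fixed divisor class gives the conclusion on splitting profiles in~\cite[Theorem 3.5]{VV}.

\begin{theorem}\label{thm:Cosets}
Let \(\spp\) be a splitting profile of degree \(n\), let \(\Delta\in\Pic^n_C(k)\), and let \(H\subset J_C\) be an abelian subvariety. If \(W_{\spp}\cap(\Delta+H)=\emptyset\), then there is a positive integer \(m\) such that \(d\spp\) is unlikely in \(d\Delta+H\) for all \(d\) coprime to \(m\).
\end{theorem}
\begin{proof}
Let \(Z\) be the image of \(W_{\spp}-\Delta\) in \(A:=J_C/H\). By hypothesis \(0\notin Z\), and in particular \(A\neq0\). Take \(m\) as in Proposition~\ref{prop:General}. For \(d\) coprime to \(m\) we have \(0\notin dZ\), which means that \(W_{d\spp}=dW_{\spp}\) is disjoint from \(d\Delta+H\). Now apply Lemma~\ref{lem:Reduction}.
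\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Profiles}]
Let \(n:=\deg(\spp)\) and \(h:=\#\Pic^0(C)\). For each of the finitely many \(\Delta\in\Pic^n(C)\), Theorem~\ref{thm:Cosets} with \(H=0\) gives an integer \(m_\Delta\). Put \(m:=h\delta\prod_\Delta m_\Delta\), and let \(d\) be coprime to \(m\).

Let \(x\) be a closed point of degree \(dn\). Then \(\delta\mid dn\), so \(\delta\mid n\), and there exists \(\Delta_0\in\Pic^n(C)\). Since \(d\) is coprime to \(h\), we have \([x]-d\Delta_0\in\Pic^0(C)=d\Pic^0(C)\). Hence \([x]=d\Delta\) for some \(\Delta\in\Pic^n(C)\). The profile \(d\spp\) is unlikely in each of these finitely many classes \(d\Delta\), so it is unlikely on \(C\).
\end{proof}

\begin{thebibliography}{Ray83b}

\bibitem[BR03]{BR} M.~Baker and K.~A.~Ribet, \emph{Galois theory and torsion points on curves}, J. Th\'eor. Nombres Bordeaux \textbf{15} (2003), 11--32.

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, Berlin, 1990.

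\bibitem[EK19]{EK} H.~Esnault and M.~Kerz, \emph{\'Etale cohomology of rank one \(\ell\)-adic local systems in positive characteristic} (2019), arXiv:1908.08291.

\bibitem[Fal83]{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Hru01]{Hrushovski} E.~Hrushovski, \emph{The Manin--Mumford conjecture and the model theory of difference fields}, Ann. Pure Appl. Logic \textbf{112} (2001), 43--115.

\bibitem[Ito06]{Ito} T.~Ito, \emph{On the Manin--Mumford conjecture for abelian varieties with a prime of supersingular reduction}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2857--2860.

\bibitem[Law07]{Lawton} W.~Lawton, \emph{Proof of the hyperplane zeros conjecture of Lagarias and Wang} (2007), arXiv:math/0703249.

\bibitem[Mum70]{Mumford} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, London, 1970.

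\bibitem[PZ08]{PZ} J.~Pila and U.~Zannier, \emph{Rational points in periodic analytic sets and the Manin--Mumford conjecture}, Rend. Lincei Mat. Appl. \textbf{19} (2008), 149--162.

\bibitem[PR02]{PR} R.~Pink and D.~Roessler, \emph{On Hrushovski's proof of the Manin--Mumford conjecture}, Proceedings of the International Congress of Mathematicians, Vol.~I (Beijing, 2002), 539--546.

\bibitem[Ray83a]{RaynaudCurves} M.~Raynaud, \emph{Courbes sur une vari\'et\'e ab\'elienne et points de torsion}, Invent. Math. \textbf{71} (1983), 207--233.

\bibitem[Ray83b]{RaynaudGeneral} M.~Raynaud, \emph{Sous-vari\'et\'es d'une vari\'et\'e ab\'elienne et points de torsion}, Arithmetic and geometry, Vol.~I, Progr. Math. \textbf{35}, Birkh\"auser, Boston, 1983, 327--352.

\bibitem[Roe04]{Roessler} D.~Roessler, \emph{A note on the Manin--Mumford conjecture} (2004), arXiv:math/0409083.

\bibitem[ST68]{ST} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968), 492--517.

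\bibitem[VV26]{VV} B.~Viray and I.~Vogt, \emph{Likely and unlikely ramification of algebraic points on curves} (2026), arXiv:2610.17262.

\end{thebibliography}

\end{document}
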